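\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wdelta}{\widetilde{\delta}}

\begin{document}
\begin{center}
\textbf{\Large On the Exact Value and the Stability of the 2-Adic Complexity of the Ding-Helleseth-Martinsen Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}-Zhang, Zhang, Yang and Feng showed that the 2-adic complexity of an optimal Ding-Helleseth-Martinsen (DHM) sequence of period $N=2q$ takes either a generic or an exceptional value. We extend this to every prime $q\equiv1\pmod 4$, every choice of cyclotomic classes and every base $b$, with an explicit divisibility criterion for the exceptional value. That value never occurs in one of the original families, and it occurs for no base at all outside a set of primes $q$ of relative density zero. We also prove that the 2-adic complexity remains $N-o(N)$ after $o(\log N)$ arbitrary changes per period, and that a single period already has aperiodic 2-adic complexity at least $N/8-\log_2N$.

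\medskip
\noindent\textbf{keywords}-binary sequences, 2-adic complexity, $k$-error 2-adic complexity, Ding-Helleseth-Martinsen sequences, Gauss periods

\section{Introduction}

For a binary sequence $U=\{u_n\}_{n\ge0}$ of period $N$ and an integer $b\ge2$, put
$$U(x)=\sum_{n=0}^{N-1}u_nx^n,\qquad d_b(U)=\gcd(U(b),b^N-1),\qquad C_b(U)=\log_b\frac{b^N-1}{d_b(U)}.$$
The number $C_b(U)$ is the $b$-adic complexity of $U$. For $b=2$ it measures the size of the smallest feedback with carry shift register which outputs $U$ \cite{KG}. The register needed for the first $M$ terms of an arbitrary binary sequence is measured by the aperiodic 2-adic complexity
$$C_2(U,M)=\log_2\min\Big\{\max(|f|,g): f,g\in\Z,\ g\ge1\text{ odd},\ g\sum_{n<M}u_n2^n\equiv f\ (\bmod\ 2^M)\Big\}.$$

A large value of $C_2(U)$ does not by itself make $U$ hard to predict. The sequence with period $(1,0,\dots,0)$ has the largest possible $C_2(U)$, yet $C_2(U,N)=0$, and one change per period turns it into the zero sequence. One therefore also studies the $k$-error 2-adic complexity, which is the least value of $C_2$ obtainable by at most $k$ changes per period (see \cite{HF}).

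The known sequences with ideal autocorrelation have maximal 2-adic complexity \cite{TQ,XQL,Hu}. The Ding-Helleseth-Martinsen (DHM) sequences $S$ and $\wS$ \cite{DHM} have period $N=2q$, where $q=s^2+4t^2$ is a prime. They are optimal, meaning that all out-of-phase autocorrelations are $\pm2$, when $q\equiv5\pmod8$, $s=1$ or $t=1$, and the defining cyclotomic classes are suitably chosen. Under these hypotheses Zhang, Zhang, Yang and Feng \cite[Theorems 4.2 and 4.4]{ZZYF} proved that
\begin{equation}\label{old}
d_2(S)\in\{3,3D\},\qquad d_2(\wS)\in\{1,D\},\qquad\text{where } D=\frac{q^2+3q+4}{4}.
\end{equation}
The second, exceptional, value occurs exactly when $D$ is a prime dividing both $2^q-1$ and $S(2)$, respectively both $2^q+1$ and $\wS(2)$. It is not known whether infinitely many primes satisfy these hypotheses. Later Sun, Yue and Li \cite{SYL} studied cyclotomic sequences of order four in base 2, including balanced ones of period $2q$, by multiplying the values of four conjugate sequences.

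In this paper we strengthen \eqref{old} in two ways, for all primes $q\equiv1\pmod4$ and all choices of the classes.

First, the complexity is stable. If $U$ is obtained from a DHM sequence by overwriting $k$ blocks of length at most $B$ in each period, then
$$C_2(U)\ge\log_2\frac{2^N-1}{3}-12N\Big(\frac{B+\log_2N}{q}\Big)^{1/(k+1)}$$
(Theorem \ref{stable}). The aperiodic complexity of a single period is also of order $N$ (Theorem \ref{aper}). We know of no earlier bounds of this strength for these sequences. For comparison, the aperiodic bound for the Legendre sequence in \cite{CCOW} is logarithmic.

Second, we determine $d_b(S)$ and $d_b(\wS)$ for general $b$ (Theorem \ref{main}). There is no exceptional value if $q\equiv1\pmod8$. If $q\equiv5\pmod8$, one explicit divisibility decides whether it occurs, and it then occurs for exactly one of four decimations. In particular, the alternative $3D$ in \eqref{old} is impossible throughout the family $s=1$ (Corollary \ref{binary}), although it does occur for an optimal sequence with $q=29$. Only $O(x/\log^2x)$ primes $q\le x$ admit an exception in any base (Theorem \ref{density}). We do not settle whether an optimal sequence with $q>29$ can be exceptional in base 2.

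Several ideas are borrowed. Lemma \ref{key} combines the reduction of exponents used for sparse polynomials by Canetti et al.\ \cite{CFK} with a Liouville-type argument, as applied to algebraic 2-adic integers in \cite{CW}. Lemma \ref{large} uses the product of four conjugates as in \cite{SYL}, and a size argument of the kind found in \cite{XQL,ZZYF}. The case $b=2$ of Theorem \ref{main} for the balanced sequences $\wS$ overlaps with \cite{SYL}, and we claim no priority for it.

Section 2 contains the definitions and the facts on Gauss periods that we need. The lower bounds are proved in Section 3, and the exact values in Section 4.

\section{Preliminaries}

\subsection{The DHM sequences}

Throughout, $q\equiv1\pmod4$ is a prime, $N=2q$, $\theta$ generates $\F_q^*$, and $D_a=\theta^a\langle\theta^4\rangle$ for $a\in\Z/4\Z$. Let $\chi$ be the character of $\F_q^*$ with $\chi(\theta)=\sqrt{-1}$. Its Jacobi sum has the form \cite[Section 3.2]{BEW}
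\begin{equation}\label{J}
J=\sum_{x\ne0,1}\chi(x)\chi(1-x)=-s+2t\sqrt{-1},\qquad q=s^2+4t^2,\quad s\equiv1\pmod4,
\end{equation}
and this defines the integers $s$ and $t$. Put $\varepsilon=\chi(-1)$. If $q\equiv1\pmod 8$, then $\varepsilon=1$ and $t$ is even. If $q\equiv5\pmod8$, then $\varepsilon=-1$ and $t$ is odd. In the latter case the sign of $t$ agrees with \cite[Lemma 2.3]{ZZYF}, as one sees by inserting the cyclotomic numbers $(a,a')$ listed there into $J=-\sum_{a,a'}(a,a')\sqrt{-1}^{\,a+a'}$.

\begin{definition}
Let $\{i,j,l,h\}=\Z/4\Z$. The $n$-th term of $S=S(i,j,l)$ is 1 if $n$ is even and $n\bmod q\in D_i\cup D_j$, or if $n$ is odd and $n\bmod q\in D_l\cup D_j$. All other terms are 0. The sequence $\wS=\wS(i,j,l)$ of period $N$ is given by $\wS(x)=S(x)+1$. We call all these sequences DHM sequences.
\end{definition}

The optimal cases of \cite{DHM} treated in \cite{ZZYF} have $q\equiv5\pmod8$ and are as follows:
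\begin{center}
\begin{tabular}{llll}
(I) & $S$, & $t=1$, & $(i,j,l)=(0,1,3),(0,2,1)$;\\
(II) & $S$, & $s=1$, & $(i,j,l)=(1,0,3),(0,1,2)$;\\
(III) & $\wS$, & $t=1$, & $(i,j,l)=(0,1,3),(0,2,3),(1,2,0),(1,3,0)$;\\
(IV) & $\wS$, & $s=1$, & $(i,j,l)=(0,1,2),(0,3,2),(1,0,3),(1,2,3)$.
\end{tabular}
\end{center}
The substitution $n\mapsto un$, with $u$ odd and $u\equiv\theta^{-a}\pmod q$, replaces $(i,j,l)$ by $(i+a,j+a,l+a)$. We call the resulting sequences the \emph{four decimations} of the given one. They have the same set of autocorrelation values. For $q\equiv5\pmod8$, the choice $a=2$ gives the reversed sequence.

\subsection{Gauss periods of order four}

Let $\zeta$ be a primitive complex $q$-th root of unity and $\eta_a=\sum_{n\in D_a}\zeta^n$. The automorphism $\sigma:\zeta\mapsto\zeta^\theta$ sends $\eta_a$ to $\eta_{a+1}$. Since $\sum_a\eta_a=-1$, we have
\begin{equation}\label{values}
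\begin{aligned}
S(\zeta)&=-1+(\eta_j-\eta_h),&\qquad S(-\zeta)&=\eta_i-\eta_l,\\
\wS(\zeta)&=\eta_j-\eta_h,&\wS(-\zeta)&=1-(\eta_l-\eta_i).
\end{aligned}
\end{equation}
These four numbers are irrational, because a rational number has all its coordinates equal in the basis $\zeta,\dots,\zeta^{q-1}$ of $\Q(\zeta)$.

\begin{lemma}\label{poly}
For $r=1,2,3$ let $F_r(x)=\prod_{a=0}^3\big(x-(\eta_a-\eta_{a+r})\big)\in\Z[x]$. Then
$$F_1(x)=F_3(-x)=\Big(x^2+\frac{(1-\varepsilon)q}{4}\Big)^2-q\Big(x-\frac t2\Big)^2,\qquad F_2(x)=x^4-\varepsilon qx^2+qt^2.$$
\end{lemma}

\begin{proof}
Put $X=\eta_0-\eta_2$, $Y=\eta_1-\eta_3$ and $G=\eta_0-\eta_1+\eta_2-\eta_3$. The Gauss sums of $\chi$, $\bar\chi$ and $\chi^2$ are $\gamma=X+Y\sqrt{-1}$, $\gamma'=X-Y\sqrt{-1}$ and $G$. They satisfy the standard relations $G^2=q$, $\gamma\gamma'=\varepsilon q$, $\gamma^2=JG$ and $\gamma'^2=\bar JG$ \cite[Chapters 1 and 2]{BEW}. By \eqref{J},
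$$X^2+Y^2=\varepsilon q,\qquad XY=tG.$$
This gives the formula for $F_2(x)=(x^2-X^2)(x^2-Y^2)$.

The numbers $u=\eta_0-\eta_1$ and $v=\eta_2-\eta_3$ satisfy $u+v=G$ and $u-v=X-Y$. Thus $4uv=q-\varepsilon q+2tG$, and
$$(x-u)(x-v)=x^2+\frac{(1-\varepsilon)q}4-G\Big(x-\frac t2\Big).$$
Applying $\sigma$ changes the sign of $G$ and gives the product of the other two factors of $F_1$. Finally, the roots of $F_3$ are the negatives of the roots of $F_1$.
\end{proof}

For $q\equiv5\pmod8$ we write $L_r=F_r(1)$, with $r$ read modulo 4. Explicitly,
\begin{equation}\label{L}
L_1=1+\frac{q(q-t^2+4t)}4,\qquad L_2=1+q(t^2+1),\qquad L_3=1+\frac{q(q-t^2-4t)}4.
\end{equation}

\subsection{Reduction of the Gauss periods}

Let $\Phi(x)=(x^q-1)/(x-1)$, and let $c$ be an integer with $|c|\ge2$. There is a ring homomorphism
$$\pi_c:\Z[\zeta]=\Z[x]/(\Phi(x))\longrightarrow\Z/\Phi(c)\Z,\qquad\zeta\mapsto c.$$
For $T=S$ or $\wS$, the residues $\pi_b(T(\zeta))$ and $\pi_{-b}(T(-\zeta))$ are both represented by $T(b)$.

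Recall that $q\mid\Phi(c)$ if and only if $c\equiv1\pmod q$, and that $q^2\nmid\Phi(c)$. Put $\Phi^*(c)=\Phi(c)/\gcd(q,c-1)$. Modulo a prime divisor $p$ of $\Phi^*(c)$ the order of $c$ is $q$, so
\begin{equation}\label{prime}
p\equiv1\pmod{2q}.
\end{equation}

\section{Lower Bounds for Perturbed and Truncated DHM Sequences}

In this section $T$ is any DHM sequence. For $c=2$ put $\beta=T(\zeta)$, and for $c=-2$ put $\beta=T(-\zeta)$. Define
$$\mathcal F_c(x,y)=\prod_{a=0}^3\big(x-\sigma^a(\beta)y\big)\in\Z[x,y].$$
A period of $T$ contains at most $q$ ones, so $|\sigma^a(\beta)|\le q$. Applying $\pi_c$ to $\mathcal F_c(\beta,1)=0$ and using homogeneity, we find for every divisor $d$ of $\Phi(c)$ that
\begin{equation}\label{form}
gT(2)\equiv f\pmod d\quad\Longrightarrow\quad\mathcal F_c(f,g)\equiv0\pmod d.
\end{equation}
This bounds $d$ when $f$ and $g$ are small. The next lemma bounds $d$ when $f$ is a sum of a few small numbers shifted to arbitrary positions.

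\begin{lemma}\label{key}
Let $c=\pm2$, let $d$ be a positive divisor of $\Phi(c)$, and let $k\ge1$. Suppose that integers $g\neq0$, $f_\nu$ and $a_\nu$ satisfy
$$gT(2)\equiv\sum_{\nu=1}^kf_\nu2^{a_\nu}\pmod d,\qquad q|g|+\sum_{\nu=1}^k|f_\nu|\le2^H.$$
Then $\log_2d\le4RH+8qR^{-1/k}$ for every real $R$ with $1<R<q$.
\end{lemma}

\begin{proof}
After changing the signs of some $f_\nu$, we may write $c^{a_\nu}$ in place of $2^{a_\nu}$.

(A). \emph{Shortening the exponents.} The vectors $(r,u_1,\dots,u_k)\in\Z^{k+1}$ with $u_\nu\equiv ra_\nu\pmod q$ for all $\nu$ form a lattice of determinant $q^k$. The closed box $|r|\le R$, $|u_\nu|\le qR^{-1/k}$ has volume $2^{k+1}q^k$, so by Minkowski's theorem it contains a nonzero lattice point. Since $|u_\nu|<q$, this point has $r\ne0$. We may assume $1\le r\le R<q$.

Choose $r'>0$ with $rr'\equiv1\pmod q$, and put $z=c^{r'}$. From $c^q\equiv1\pmod d$ we get
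$$z^r\equiv c,\qquad z^{u_\nu}\equiv c^{a_\nu}\pmod d.$$
Let $v=\max_\nu|u_\nu|$ and
$$W(x)=\mathcal F_c\Big(\sum_{\nu=1}^kf_\nu x^{u_\nu+v},\ gx^v\Big)\in\Z[x].$$
By \eqref{form} and homogeneity, $W(z)\equiv0\pmod d$. The resultant
$$\Delta=\prod_{\rho\in\mathbb C,\ \rho^r=c}W(\rho)$$
is an integer lying in the ideal $(x^r-c,W(x))$ of $\Z[x]$. Substituting $x=z$ shows that $d\mid\Delta$.

(B). \emph{The resultant is nonzero.} Suppose that $W(\rho)=0$ with $\rho^r=c$. As $g\ne0$, some $\sigma^a(\beta)$ lies in $\Q(\rho)$. This number is irrational and $q$ is totally ramified in $\Q(\zeta)$. Hence $q$ ramifies in $\Q(\sigma^a(\beta))$, and so in $\Q(\rho)$. But the discriminant $\pm r^r2^{r-1}$ of $x^r-c$ is prime to $q$, a contradiction.

(C). \emph{Its size.} Every $\rho$ has $|\rho|=2^{1/r}$, so each of the four factors of $W(\rho)$ has absolute value at most $2^{H+2v/r}$. Therefore
$$\log_2d\le\log_2|\Delta|\le4rH+8v\le4RH+8qR^{-1/k}.\qedhere$$
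\end{proof}

By a \emph{block} we mean a set of cyclically consecutive positions modulo $N$.

\begin{theorem}\label{stable}
Let $T$ be a DHM sequence of period $N=2q$, and let $k,B\ge1$ be integers. If a binary sequence $U$ of period $N$ agrees with $T$ outside $k$ blocks of length at most $B$, then
$$C_2(U)\ge\log_2\frac{2^N-1}{3}-12N\Big(\frac{B+\log_2N}{q}\Big)^{1/(k+1)}.$$
\end{theorem}

\begin{proof}
Put $H=B+\log_2N$. If $H\ge q$, the right-hand side is negative, so assume $H<q$. Let $a_\nu$ be the first position of the $\nu$-th block, and assign each changed position to one block containing it. Then
\begin{equation}\label{blocks}
T(2)-U(2)\equiv\sum_{\nu=1}^kf_\nu2^{a_\nu}\pmod{2^N-1},\qquad\sum_{\nu=1}^k|f_\nu|\le N2^{B-1},
\end{equation}
since each changed position contributes at most $2^{B-1}$ to the last sum. Note that $q+N2^{B-1}\le2^H$.

For $c=\pm2$, apply Lemma \ref{key} with $d=\gcd(U(2),\Phi(c))$, $g=1$ and $R=(q/H)^{k/(k+1)}$. Both $RH$ and $qR^{-1/k}$ equal $q(H/q)^{1/(k+1)}$, so
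$$\log_2\gcd(U(2),\Phi(c))\le12q(H/q)^{1/(k+1)}.$$
As $2^N-1=3\,\Phi(2)\Phi(-2)$, it follows that $\log_2d_2(U)\le\log_23+12N(H/q)^{1/(k+1)}$.
\end{proof}

\begin{remark}
With $B=1$, the theorem shows that the $k$-error 2-adic complexity of $T$ is $N-O(\sqrt{N\log N})$ for $k=1$, is $N-o(N)$ for $k=o(\log N)$, and is at least $(5/8-o(1))N$ for $k\le\frac15\log_2N$. The complexity also remains $N-o(N)$ when a bounded number of blocks of length $o(N)$ are overwritten.
\end{remark}

The same method applies to registers whose output need not have period $N$.

\begin{theorem}\label{aper}
Let $T$ be a DHM sequence of period $N=2q$.

(1). For $1\le M\le N$ we have $C_2(T,M)\ge M-\frac78N-\log_2N$.

(2). Let $k\ge0$ and $B\ge1$. If the first $N$ terms of a binary sequence $U$ agree with some $N$ consecutive terms of $T$ outside $k$ blocks of length at most $B$, then
$$C_2(U,N)\ge\frac{N}{16^{k+2}}-B-\log_2N-1.$$
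\end{theorem}

\begin{proof}
(1). Let $f,g$ attain $\Lambda=C_2(T,M)$, and write $gT(2)=f+e2^M$. Since $0\le T(2)\le2^N-1$, we have $|e|\le2^{\Lambda+N-M}$. Put $g'=2^{N-M}g$ and $f'=2^{N-M}f+e$. Then $g'T(2)\equiv f'\pmod{2^q-1}$. By \eqref{form}, $2^q-1$ divides $\mathcal F_2(f',g')$, which is nonzero because $\beta$ is irrational. Hence
$$2^{q-1}\le(|f'|+qg')^4\le\big((q+2)2^{\Lambda+N-M}\big)^4.$$
Since $2(q+2)^4\le N^4$, we get $q/4\le\log_2N+\Lambda+N-M$, as claimed.

(2). Let $f,g$ attain $\Lambda=C_2(U,N)$, and write $g\sum_{n<N}u_n2^n=f+e2^N$. Then $|e|\le2^\Lambda$. Suppose that the $N$ terms of $T$ start at position $\tau$. As in \eqref{blocks},
$$gT(2)\equiv(f+e)2^\tau+\sum_{\nu=1}^kgf_\nu2^{a_\nu}\pmod{2^N-1},\qquad\sum_{\nu=1}^k|f_\nu|\le q2^B.$$
Because $2^\Lambda(q+2+q2^B)\le N2^{\Lambda+B}$, Lemma \ref{key} applies with $k+1$ terms, $d=2^q-1$ and $H=\Lambda+B+\log_2N$. Take $R=16^{k+1}$. If $R\ge q$, the claimed bound is negative. Otherwise $q-1\le4RH+q/2$, which gives $H\ge N/(16R)-1$.
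\end{proof}

\section{Determination of $C_b(S)$ and $C_b(\wS)$}

Let $b\ge2$. We use the factorization
\begin{equation}\label{split}
b^N-1=E\cdot\Phi^*(b)\cdot\Phi^*(-b),\qquad E=(b^2-1)\gcd(q,b^2-1).
\end{equation}
Modulo a prime divisor of the first, second or third factor, the order of $b$ is at most 2, equal to $q$, or equal to $2q$, respectively. So the three factors are pairwise coprime. We begin with the two large ones.

\begin{lemma}\label{large}
Let $|c|\ge2$ and $r\in\{1,2,3\}$. For $a\in\Z/4\Z$, let $y_a\in\Z$ represent $\pi_c(\eta_a-\eta_{a+r})$.

(1). $\gcd(y_a,\Phi^*(c))=1$ for all $a$.

(2). Suppose that $q\equiv5\pmod8$, $L_r>1$ and $L_r\mid\Phi(c)$. Then $L_r$ is a prime, and $\gcd(1-y_a,\Phi^*(c))$ equals $L_r$ for one value of $a$ and 1 for the other three. In all other cases this gcd is 1 for every $a$.
\end{lemma}

\begin{proof}
We have $\prod_a(x-y_a)\equiv F_r(x)\pmod{\Phi(c)}$. Thus the gcd in (1) divides $F_r(0)$, and the gcd in (2) divides $F_r(1)$.

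(1). By Lemma \ref{poly}, $F_r(0)/q$ is one of $t^2$, $(q-t^2)/4$ and $-t^2/4$. It is a nonzero integer of absolute value less than $q$. So $F_r(0)$ has no prime divisor satisfying \eqref{prime}.

(2). Lemma \ref{poly} and $4t^2<q$ give $F_r(1)\equiv1\pmod q$ and $|F_r(1)|\le q^2+1$. Suppose that a prime $p$ divides both $F_r(1)$ and $\Phi^*(c)$. By \eqref{prime},
$$\frac{F_r(1)}p\equiv1\pmod q,\qquad\Big|\frac{F_r(1)}p\Big|\le\frac{q^2+1}{2q+1}<q-1.$$
Therefore $F_r(1)=p$.

If $q\equiv1\pmod8$, this is impossible. Indeed, $F_1(1)$ and $F_3(1)$ are $1-q(1\mp t/2)^2\le1$, while $F_2(1)=1+q(t^2-1)$ is even.

If $q\equiv5\pmod8$, it follows that such a $p$ exists if and only if $L_r>1$ and $L_r\mid\Phi(c)$, and that then $p=L_r$. In this case the kernel $\mathfrak p$ of the map $\Z[\zeta]\to\F_p$, $\zeta\mapsto c$, is a prime ideal containing
$$p=\prod_{a=0}^3\big(1-(\eta_a-\eta_{a+r})\big).$$
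So $\mathfrak p$ contains one of the four factors. It cannot contain two, since $p$ is unramified in $\Q(\zeta)$ and thus $p\notin\mathfrak p^2$. Hence $p$ divides exactly one of the numbers $1-y_a$.
\end{proof}

\begin{lemma}\label{small}
Assume that $q>5$ or $b\not\equiv\pm1\pmod5$. Then
$$\gcd(S(b),E)=(b+1)\gcd\Big(\frac{q-1}2,b-1\Big)\gcd(q,b+1),\qquad\gcd(\wS(b),E)=\gcd(q,b-1).$$
\end{lemma}

\begin{proof}
Counting the ones in even and in odd positions gives $S(x)\equiv\frac{q-1}2(x+1)\pmod{x^2-1}$. Hence $\gcd(S(b),b^2-1)=(b+1)\gcd(\frac{q-1}2,b-1)$. Also $\wS(b)\equiv1\pmod{b+1}$ and $\wS(b)\equiv q\pmod{b-1}$, so $\gcd(\wS(b),b^2-1)=\gcd(q,b-1)$.

It remains to find the power of $q$ when $b\equiv\pm1\pmod q$. Then $q>5$, so $D_0$ is a nontrivial subgroup of $\F_q^*$ and every $D_a$ has sum zero. Hence the derivative of $S(x)$ satisfies $S'(\pm1)\equiv0\pmod q$.

If $b\equiv1\pmod q$, then $S(b)\equiv S(1)=q-1\pmod{q^2}$. Thus $q\nmid S(b)$, and $q$ divides $\wS(b)$ exactly once. If $b\equiv-1\pmod q$, then $S(b)/(b+1)\equiv S'(-1)\equiv0\pmod q$. Thus the full power of $q$ in $E$ divides $S(b)$, and $q\nmid\wS(b)$.
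\end{proof}

We can now give the exact values. The restriction for $q=5$ affects only the power of 5 in the formulas.

\begin{theorem}\label{main}
Let $q\equiv1\pmod4$ be any prime, $\{i,j,l,h\}=\Z/4\Z$, $S=S(i,j,l)$ and $\wS=\wS(i,j,l)$. Let $b\ge2$, with $b\not\equiv\pm1\pmod5$ if $q=5$. Then
$$C_b(S)=\log_b\frac{b^N-1}{(b+1)\gcd(\frac{q-1}2,b-1)\gcd(q,b+1)\,\delta},\qquad C_b(\wS)=\log_b\frac{b^N-1}{\gcd(q,b-1)\,\wdelta},$$
where $\delta$ and $\wdelta$ are as follows.

(1). If $q\equiv1\pmod8$, then $\delta=\wdelta=1$.

(2). Let $q\equiv5\pmod8$, and let $L=L_{h-j}$ be given by \eqref{L}. If $L>1$ and $L$ divides $(b^q-1)/(b-1)$, then $L$ is a prime, $\delta=L$ for exactly one of the four decimations of $S$, and $\delta=1$ for the other three. Otherwise $\delta=1$ for all four.

(3). Statement (2) holds for $\wS$ and $\wdelta$, with $L=L_{i-l}$ and with $(b^q+1)/(b+1)$ in place of $(b^q-1)/(b-1)$.
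\end{theorem}

\begin{proof}
We compute the gcd with each factor of \eqref{split}. Lemma \ref{small} treats $E$. By \eqref{values} and Lemma \ref{large}(1),
$$\gcd(S(b),\Phi^*(-b))=\gcd(\wS(b),\Phi^*(b))=1.$$
So the formulas hold with
\begin{equation}\label{delta}
\delta=\gcd(S(b),\Phi^*(b)),\qquad\wdelta=\gcd(\wS(b),\Phi^*(-b)).
\end{equation}
By \eqref{values}, these are the gcds of Lemma \ref{large}(2) for $(c,r,a)=(b,h-j,j)$ and $(-b,i-l,l)$, respectively. As we run through the four decimations, $r$ is fixed and $a$ takes all four values.
\end{proof}

We call $S$ \emph{exceptional in base $b$} if $\delta>1$ in \eqref{delta}, and likewise for $\wS$ and $\wdelta$. For $b=2$ we obtain the following sharpening of \eqref{old}.

\begin{corollary}\label{binary}
Let $D=(q^2+3q+4)/4$.

(1). If $i-l\equiv2\pmod4$, then $C_2(S)=\log_2\frac{2^N-1}3$ for every prime $q\equiv1\pmod4$. In particular, this holds throughout case (II).

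(2). In case (I), $C_2(S)=\log_2\frac{2^N-1}3$ whenever $q\equiv5,13\pmod{32}$. In case (III), $C_2(\wS)=\log_2(2^N-1)$ whenever $q\equiv13,21\pmod{32}$.

(3). In case (I), some decimation of $S$ has $d_2=3D$ if and only if $D\mid2^q-1$. In cases (III) and (IV), some decimation of $\wS$ has $d_2=D$ if and only if $D\mid2^q+1$. In every case at least three of the four decimations have $d_2=3$, respectively $d_2=1$.
\end{corollary}

\begin{proof}
We have $d_2(S)=3\delta$ and $d_2(\wS)=\wdelta$, and we may assume $q\equiv5\pmod8$. An element of odd order modulo a prime is a square. So $\delta=L>1$ forces 2 to be a square modulo $L$, that is, $L\equiv\pm1\pmod8$. Similarly, $\wdelta=L>1$ forces $-2$ to be a square, that is, $L\equiv1,3\pmod8$.

If $i-l\equiv2\pmod 4$, then also $h-j\equiv2\pmod 4$. Since $t$ is odd, $L_2=1+q(t^2+1)\equiv3\pmod8$. This proves (1).

We have $h-j\equiv1$ in case (I) and $i-l\equiv1$ in case (III), and $t=1$ gives $L_1=D$. In case (IV) we have $i-l\equiv2$, and $t^2=(q-1)/4$ gives $L_2=D$. As $3\nmid D$, statement (3) follows from Theorem \ref{main}. Finally, $D\equiv3,5,7,1\pmod8$ for $q\equiv5,13,21,29\pmod{32}$, respectively, which gives (2).
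\end{proof}

For almost all $q$ there is no exception in any base.

\begin{theorem}\label{density}
Some DHM sequence of period $2q$ is exceptional in some base if and only if $q\equiv5\pmod8$ and one of $L_1,L_2,L_3$ is a prime. The number of such primes $q\le x$ is $O(x/\log^2x)$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{large}. Conversely, if $L_r$ is a prime, then $L_r\equiv1\pmod q$ shows that some $b\ge2$ has order $q$ modulo $L_r$. Lemma \ref{large} then gives an exceptional sequence $S$ with $h-j\equiv r$.

For the estimate, note that $t\mapsto-t$ exchanges $L_1$ and $L_3$. Regard
$$Q=s^2+4t^2,\qquad P_1=(Q+2)^2-Q(t-2)^2,\qquad P_2=(2t^2+1)^2+s^2(t^2+1)$$
as polynomials in $s$ and $t$. Their values are $q$, $4L_1$ and $L_2$. Put $z=x^{1/4}$ and discard the primes $q\le z$. A prime $L_r$ exceeds $q$. So it suffices to bound, for $r=1,2$, the size of the set $\mathcal A$ of integer points $(s,t)\in[-\sqrt x,\sqrt x]^2$ at which $QP_r$ has no prime divisor in $[7,z]$.

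(A). \emph{Zeros modulo a prime $p\ge7$.} The polynomial $Q$ has $(1+(\frac{-1}p))p+O(1)$ zeros in $\F_p^2$. None of them is a zero of $P_r$, since $P_1\equiv4$ and $P_2\equiv1$ modulo $Q$.

A point $(t,v)$ of the conic $v^2=-(t^2+1)$ with $v\ne0$ gives the zero $((2t^2+1)/v,\,t)$ of $P_2$. A point $(w,v)$ of the conic $v^2=-(3w^2+4w+4)$ with $w\ne0$ gives
$$s=\frac{(w+2)v}w,\qquad t=2+w+\frac2w,$$
for which $Q=w^2$ and hence $P_1=0$. Both conics are nonsingular, so each has $p+O(1)$ points. Both maps are injective outside $O(1)$ points: in the first we recover $v=(2t^2+1)/s$, and in the second $w=(Q+2)/(t-2)$ and $v=sw/(w+2)$.

Thus the proportion $\alpha_p$ of zeros of the sextic $QP_r$ in $\F_p^2$ satisfies
\begin{equation}\label{alpha}
\frac{2+(\frac{-1}p)}p-O(p^{-2})\le\alpha_p\le\frac6p.
\end{equation}
Set $\alpha_p=0$ for $p<7$.

(B). \emph{Sieving.} We use the two-dimensional large sieve \cite[Chapter 12]{Se}. It states that if a set of integer points in a square of side $Y$ avoids a proportion $\alpha_p<1$ of the classes modulo each prime $p\le z$, then it has $O(\max(Y,z^2)^2/\Sigma)$ elements, where
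$$\Sigma=\sum_{n\le z\text{ squarefree}}\ \prod_{p\mid n}\frac{\alpha_p}{1-\alpha_p}.$$
Hence $|\mathcal A|=O(x/\Sigma)$.

Let $y=z^{1/13}$, and give each squarefree $n$ composed of primes $p\le y$ the weight $\prod_{p\mid n}\alpha_p$. By \eqref{alpha} and Mertens' estimates, the total weight is $\prod_{p\le y}(1+\alpha_p)\gg\log^2y$. The weighted mean of $\log n$ is at most $\sum_{p\le y}\alpha_p\log p\le6\log y+O(1)$. So for large $x$ at least half of the weight lies on $n\le z$. Therefore $\Sigma\gg\log^2x$, which completes the proof.
\end{proof}

\begin{remark}
(1). Exceptions in base 2 are not expected to stop in the full DHM family. Suppose that $q=s^2+4$ and $2q+1$ are both primes, as for $q=5,29,53,173,293$. Then $L_2=2q+1\equiv3\pmod8$, so $L_2\mid2^q+1$ by Euler's criterion. By Theorem \ref{main}, one decimation of $\wS(0,1,2)$ has $d_2=2q+1$. Schinzel's hypothesis predicts infinitely many such $q$.

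(2). For the optimal sequences, Corollary \ref{binary} reduces the existence of further exceptions in base 2 to whether $D\mid2^q\pm1$. This happens for $q=5$ \cite{ZZYF} and for $q=29$. We know of no other case, but we have not proved that there is none.
\end{remark}

We close with an example showing that the value $3D$ in \eqref{old} is attained by an optimal sequence.

\begin{example}
Let $q=29$ and $\theta=15$. Then $s=5$, $t=1$, and
\begin{align*}
D_0&=\{1,7,16,20,23,24,25\},&D_1&=\{8,10,12,15,18,26,27\},\\
D_2&=\{4,5,6,9,13,22,28\},&D_3&=\{2,3,11,14,17,19,21\}.
\end{align*}
Here $L_1=D=233$ divides $2^{29}-1=233\cdot1103\cdot2089$. So exactly one decimation of the optimal sequence $S(0,2,1)$ is exceptional. Under $\zeta\mapsto2$ we find
$$(\eta_0,\eta_1,\eta_2,\eta_3)\mapsto(98,97,150,120)\pmod{233}.$$
Thus $\eta_0-\eta_1\mapsto1$, and by \eqref{values} the exceptional decimation is $S(2,0,3)$, the reversal of $S(0,2,1)$. Therefore
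$$C_2(S(0,2,1))=\log_2\frac{2^{58}-1}3,\qquad C_2(S(2,0,3))=\log_2\frac{2^{58}-1}{699}.$$
\end{example}

\begin{thebibliography}{99}
\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi Sums}, Wiley, 1998.
\bibitem{CFK} R. Canetti, J. Friedlander, S. Konyagin, M. Larsen, D. Lieman and I. Shparlinski, On the statistical properties of Diffie-Hellman distributions, \emph{Israel J. Math.} 120 (2000), 23--46.
\bibitem{CCOW} Z. Chen, Z. Chen, J. Obrovsky and A. Winterhof, Maximum-order complexity and 2-adic complexity, \emph{IEEE Trans. Inf. Theory} 70 (2024), 6060--6067.
\bibitem{CW} Z. Chen and A. Winterhof, On the $N$th 2-adic complexity of binary sequences identified with algebraic 2-adic integers, \emph{Discrete Appl. Math.} 373 (2025), 279--289.
\bibitem{DHM} C. Ding, T. Helleseth and H. Martinsen, New families of binary sequences with optimal three-level autocorrelation, \emph{IEEE Trans. Inf. Theory} 47 (2001), 428--433.
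\bibitem{Hu} H. Hu, Comments on ``A new method to compute the 2-adic complexity of binary sequences'', \emph{IEEE Trans. Inf. Theory} 60 (2014), 5803--5804.
\bibitem{HF} H. Hu and D. Feng, On the 2-adic complexity and the $k$-error 2-adic complexity of periodic binary sequences, \emph{IEEE Trans. Inf. Theory} 54 (2008), 874--883.
\bibitem{KG} A. Klapper and M. Goresky, Feedback shift registers, 2-adic span, and combiners with memory, \emph{J. Cryptology} 10 (1997), 111--147.
\bibitem{Se} J.-P. Serre, \emph{Lectures on the Mordell-Weil Theorem}, Vieweg, 1989.
\bibitem{SYL} F. Sun, Q. Yue and X. Li, On the 2-adic complexity of cyclotomic binary sequences of order four, \emph{Appl. Algebra Engrg. Comm. Comput.}, published online 2023.
\bibitem{TQ} T. Tian and W.-F. Qi, 2-adic complexity of binary $m$-sequences, \emph{IEEE Trans. Inf. Theory} 56 (2010), 450--454.
\bibitem{XQL} H. Xiong, L. Qu and C. Li, A new method to compute the 2-adic complexity of binary sequences, \emph{IEEE Trans. Inf. Theory} 60 (2014), 2399--2406.
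\bibitem{ZZYF} L. Zhang, J. Zhang, M. Yang and K. Feng, On the 2-adic complexity of the Ding-Helleseth-Martinsen binary sequences, arXiv:1904.05499, 2019.
\end{thebibliography}

\end{document}
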